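\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,mathpazo,enumerate,booktabs,natbib,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\DA}{\mathit{DDAM}}

\begin{document}

\title{Efficiency without Obvious Manipulations\\ in Matching with Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider many-to-one matching with contracts, with strategic doctors and with hospitals whose preferences are substitutable and publicly known. Doctor-proposing deferred acceptance is known to be not obviously manipulable (NOM), whereas in some markets none of its efficient improvements is. We characterize, in every market, the stable-dominating mechanisms that are NOM. From this we obtain a necessary and sufficient condition on hospitals' choices for the existence of a mechanism that is stable-dominating, efficient and NOM. A second condition is necessary and sufficient for every improvement of deferred acceptance to be NOM. The two coincide for responsive preferences, but not in general. We also show that every market has a stable-dominating NOM mechanism that is efficient up to the terms of one doctor with her hospital. Finally, for many-to-many markets in which each pair signs at most one contract, we prove that a recently found obstruction to efficiency is the only one.
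\end{abstract}

\section{Introduction}

In a matching market with contracts, doctors and hospitals must settle both who works where and on what terms. Several contracts may be available to the same doctor and hospital, and an allocation gives each doctor at most one contract. When hospitals regard contracts as substitutes, stable allocations exist, and the Doctor-proposing Deferred Acceptance Mechanism ($\DA$) finds the one that all doctors like best \citep{GS,HM}. Throughout the paper, hospitals' preferences are public and only the doctors submit reports.

The outcome of $\DA$ can be inefficient for the doctors. This has drawn attention to \emph{stable-dominating} mechanisms, whose outcomes are individually rational and at least as good for every doctor as some stable allocation \citep{Kesten,AM}. Substitutability does not guarantee that any such mechanism is strategy-proof, so it is natural to ask for less. Following \citet{TM}, a mechanism is \emph{not obviously manipulable} (NOM) if no misreport improves a doctor's best or worst possible outcome, taken over all reports of the other doctors.

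\citet{TM} show that all stable-dominating mechanisms are NOM in school choice, and \citet{AP} extend this to substitutable preferences without contracts. With contracts, the latter authors prove that $\DA$ is NOM. They also exhibit a market in which hospital-proposing deferred acceptance and all efficient improvements of $\DA$ are obviously manipulable. They leave open whether other stable-dominating mechanisms are NOM, and whether NOM can be reconciled with efficiency. \citet{APnote} later showed that no other quantile stable mechanism is NOM in all markets. The work closest to ours is \citet{AMP}, on many-to-many markets. It identifies a configuration at a single hospital, \emph{contractual replacement with competition}, which is sufficient for all efficient stable-dominating mechanisms to be obviously manipulable.

We answer both open questions, market by market. Call a set of contracts of one doctor \emph{excludable} if the other doctors can make the hospitals reject all of them at once. Theorem~\ref{t:char} describes all stable-dominating NOM mechanisms in these terms. It implies that any improvement of $\DA$ is NOM provided that doctors who stay at their hospital keep their terms. The known result for $\DA$ is a special case.

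Our main result, Theorem~\ref{t:eff}, gives a necessary and sufficient condition for an efficient stable-dominating NOM mechanism to exist. The condition refers only to the hospitals' choice functions. It detects obstructions that involve several hospitals, which the condition of \citet{AMP} misses. Theorem~\ref{t:all} gives the exact condition under which \emph{every} improvement of $\DA$ is NOM. For responsive preferences both conditions say the same thing: whether a set of acceptable contracts is excludable must depend on the hospitals involved and not on the terms.

When these conditions fail, little efficiency has to be given up. By Theorem~\ref{t:near}, every market has a stable-dominating NOM mechanism whose outcome can be Pareto-improved only by changing the terms of a single doctor with her own hospital. Lastly, Theorem~\ref{t:mm} proves the converse of the result of \citet{AMP} for many-to-many markets in which each agent chooses at most one contract per partner.

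Some of our tools come from earlier work. Profiles at which the other doctors each accept at most one contract are used throughout \citet{AP}. That paper is also the source of the observation that a doctor may gain by listing an unwanted contract which efficiency then replaces. A characterization of NOM through the outcomes an agent can rule out was obtained for voting by \citet{AB}.

Section~\ref{s:prelim} sets up the model, Section~\ref{s:main} contains the results, and Section~\ref{s:final} summarizes them and states what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Matching model with contracts and strategic doctors}

There are finite sets $D$ of doctors, $H$ of hospitals and $\X$ of contracts. Contract $x$ involves one doctor $x_D$ and one hospital $x_H$. For $Y\subseteq\X$ and an agent $i$, let $Y_i$ be the set of contracts in $Y$ that involve $i$. We write $Y+x$ for $Y\cup\{x\}$ and $Y-x$ for $Y\setminus\{x\}$. An \textbf{allocation} is a set $Y$ with $|Y_d|\le1$ for every doctor $d$. The \textbf{outcome} $Y(d)$ of $d$ is her contract in $Y$, or the outside option $o$ if she has none. By convention, $Y+o=Y$.

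A preference $P_d$ is a linear order on $\X_d\cup\{o\}$, with weak part $R_d$. Its \textbf{list} consists of the contracts ranked above $o$, in order. For each possible list we fix one preference with that list, and ``$d$ lists $x_1,\dots,x_k$'' means that she reports this preference. For an allocation $Y$ with $Y_d=\varnothing$, let $P^Y_{-d}$ be the subprofile at which each $i\ne d$ lists only $Y(i)$, or nothing if $Y(i)=o$. A \textbf{mechanism} $\phi$ assigns an allocation $\phi(P)$ to every profile $P=(P_d)_{d\in D}$. We write $\phi_d(P)$ for the outcome of $d$.

\subsection{Stability and Efficiency}

Each hospital $h$ has a fixed linear order over the allocations contained in $\X_h$. Let $C_h(Y)$ be its best allocation contained in $Y_h$, and let $C(Y)=\bigcup_hC_h(Y)$. Choices are \emph{consistent}: $C(Y)\subseteq Y'\subseteq Y$ implies $C(Y')=C(Y)$. We always assume that they are \textbf{substitutable}: $x\in Y'\subseteq Y$ and $x\in C(Y)$ imply $x\in C(Y')$. A set $Y$ is \textbf{hospital-rational} if $C(Y)=Y$. A contract $x$ is \textbf{acceptable} if $\{x\}$ is hospital-rational. Define
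\[
\cl(Y)=Y\cup\{x\in\X: x\notin C(Y+x)\}.
\]
Thus $\cl(\varnothing)$ is the set of unacceptable contracts. The following properties of this operator are standard \citep[see][]{Kosh}.

\begin{lemma}\label{l:cl}
Let $Y,S\subseteq\X$.
\begin{enumerate}[(a)]
\item $S\subseteq\cl(Y)$ if and only if $C(Y\cup S)=C(Y)$.
\item If $S\subseteq\cl(Y)$, then $\cl(S)\subseteq\cl(Y)$. Moreover, $\cl(C(Y))=\cl(Y)$.
\item $Y$ is hospital-rational if and only if $y\notin\cl(Y-y)$ for all $y\in Y$. Subsets of hospital-rational sets are hospital-rational.
\item $x\in\cl(Y)$ if and only if $x\in\cl(Y_{x_H})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $S\subseteq\cl(Y)$, substitutability gives $C(Y\cup S)\subseteq Y$, and consistency gives the equality. Conversely, the equality and consistency give $C(Y+x)=C(Y)$ for each $x\in S$, so $x\in\cl(Y)$.

(b) By substitutability, $\cl$ is monotone. If $S\subseteq\cl(Y)$ and $x\in\cl(S)$, then $x\in\cl(Y\cup S)$. By (a), $C((Y\cup S)+x)=C(Y\cup S)=C(Y)$, and hence $x\in\cl(Y)$. The last statement follows because $C(Y)\subseteq Y$ and, by (a), $Y\subseteq\cl(C(Y))$.

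Parts (c) and (d) follow directly from the definitions and substitutability.
\end{proof}

We use Lemma~\ref{l:cl} without further mention. The next lemma concerns a change of terms. Its first part is a form of the Pareto separability of \citet{HK}.

\begin{lemma}\label{l:terms}
Let $Z$ be hospital-rational, let $x\in Z$, and let $y\ne x$ satisfy $y_D=x_D$.
\begin{enumerate}[(a)]
\item If $y_H=x_H$ and $y\in\cl(Z)$, then $y\in\cl(\{x\})$.
\item If $y\in\cl(\{x\})$, then $Z-x+y$ is hospital-rational if and only if $y\notin\cl(Z-x)$.
\item If $y\in\cl(Z)\setminus\cl(Z-x)$, then $y_H=x_H$, $y\in\cl(\{x\})$, and $Z-x+y$ is hospital-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x\in Z=C(Z+y)$, so $x\in C(\{x,y\})$. A hospital chooses at most one contract per doctor, so $y\notin C(\{x,y\})$.

(b) Since $Z$ is hospital-rational, $y\notin Z$. The condition $y\notin\cl(Z-x)$ is therefore necessary. For sufficiency, take $z\in Z-x$. As $y\in\cl(\{x\})$, we have $\cl(Z-x-z+y)\subseteq\cl(Z-z)$, and the latter set does not contain $z$.

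(c) Lemma~\ref{l:cl}(d) gives $y_H=x_H$. Now apply (a) and (b).
\end{proof}

An allocation $X$ is \textbf{individually rational} at $P$ if it is hospital-rational and $X(d)\,R_d\,o$ for all $d$. It is \textbf{stable} if, in addition, no contract blocks it, that is,
\[
x\in\cl(X)\quad\text{for every contract $x$ with } x\,P_{x_D}\,X(x_D).
\]
An allocation $Z$ \textbf{weakly dominates} $X$ if $Z(d)\,R_d\,X(d)$ for all $d$. It \textbf{Pareto-dominates} $X$ if also $Z\ne X$. An individually rational allocation is \textbf{stable-dominating} if it weakly dominates a stable allocation. It is \textbf{efficient} if no individually rational allocation Pareto-dominates it.\footnote{As in \citet{AMP}, improvements must be individually rational for the hospitals. Otherwise they could ignore hospitals' capacities.} Every individually rational allocation is weakly dominated by an efficient one. A mechanism has one of these properties if its outcome has it at every profile.

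The mechanism $\DA$ works in steps. At each step, every doctor offers her choice among the contracts not yet rejected, and every hospital rejects the offers of that step that it does not choose. The offers become final when none is rejected.\footnote{Letting hospitals choose from accumulated offers produces the same run \citep[Lemma~1]{AP}.} The allocation $\DA(P)$ is stable and weakly dominates every stable allocation \citep{HM}. An \textbf{improvement of $\DA$} is an individually rational mechanism $\phi$ such that $\phi(P)$ weakly dominates $\DA(P)$ for all $P$. We count $\DA$ itself as one.

\subsection{Manipulations and Obvious Manipulations}

The \textbf{option set} of a report $P_d$ is the set $O^\phi(P_d)$ of outcomes $\phi_d(P_d,P_{-d})$ as $P_{-d}$ ranges over all subprofiles.

\begin{definition}
A report $P'_d$ is an \textbf{obvious manipulation} of $\phi$ at $P_d$ if, according to $P_d$, the worst element of $O^\phi(P'_d)$ is strictly better than the worst element of $O^\phi(P_d)$, or the best element of $O^\phi(P'_d)$ is strictly better than the best element of $O^\phi(P_d)$. The mechanism is \textbf{NOM} if it has no obvious manipulation.
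\end{definition}

\section{Main Results}\label{s:main}

The contracts and the hospitals' preferences are fixed but arbitrary. Subsections~\ref{ss:char}--\ref{ss:near} treat many-to-one markets, and Subsection~\ref{ss:mm} treats many-to-many markets.

\subsection{Mechanisms without obvious manipulations}\label{ss:char}

\begin{definition}
A hospital-rational allocation $Y$ with $Y_d=\varnothing$ \textbf{excludes} a set $S\subseteq\X_d$ if $S\subseteq\cl(Y)$. The set $S$ is \textbf{excludable} if some such $Y$ exists. Every other set of outcomes of $d$, including any set that contains $o$, is \textbf{secure}.
\end{definition}

Subsets of excludable sets are excludable. Given $P_d$, let $b(P_d)$ be the best outcome among $o$ and the acceptable contracts of $d$. Let the \textbf{security level} $s(P_d)$ be the best outcome $x$ for which $\{y:y\,R_d\,x\}$ is secure. Then $s(P_d)\,R_d\,o$, and the set of outcomes strictly better than $s(P_d)$ is excludable.

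We need two lemmas. The first shows how the other doctors can hold $d$ down, and the second shows what she can obtain in spite of them.

\begin{lemma}\label{l:test}
Let $Y$ be a hospital-rational allocation with $Y_d=\varnothing$, let $P=(P_d,P^Y_{-d})$, and let $q$ be the best outcome of $d$ outside $\cl(Y)$.
\begin{enumerate}[(a)]
\item Every stable allocation gives $d$ an outcome outside $\cl(Y)$, and $\DA(P)=C(Y+q)$, which gives her $q$.
\item If $q=o$, then $Y$ is the only stable-dominating allocation.
\item If $Y+q$ is hospital-rational, it is the only individually rational allocation that weakly dominates $\DA(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be stable. Individual rationality and stability give $X\subseteq Y+X(d)\subseteq\cl(X)$. Hence $X=C(Y+X(d))$, and so $X(d)\notin\cl(Y)$. The allocation $C(Y+q)$ gives $d$ the outcome $q$. It is stable because its closure contains $Y$ and every contract that $d$ prefers to $q$. Since $\DA(P)$ is the best stable allocation for $d$, part (a) follows.

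Suppose that $Y+q$ is hospital-rational, so that it equals $\DA(P)$. It gives every $i\ne d$ her top outcome. An individually rational allocation that weakly dominates it therefore contains $Y$ and gives $d$ an outcome outside $\cl(Y)$, which must be $q$. This proves (c). If $q=o$, the first paragraph shows that $Y$ is the only stable allocation, so (b) follows from (c).
\end{proof}

\begin{lemma}\label{l:floor}
(a) If the list of $P_d$ is secure, every stable-dominating allocation at $(P_d,P_{-d})$ gives $d$ a listed contract. (b) $\DA_d(P)\,R_d\,s(P_d)$ for all $P$ and $d$.
\end{lemma}

\begin{proof}
(a) A stable allocation that leaves $d$ unmatched excludes her list. So she has a listed contract in every stable allocation, and hence in every stable-dominating one.

(b) We may assume $s(P_d)\ne o$. Let $P'_d$ be obtained by cutting her list just after $s(P_d)$. By (a), $X=\DA(P'_d,P_{-d})$ satisfies $X(d)\,R_d\,s(P_d)$. The contracts that $d$ prefers to $X(d)$ are the same under $P_d$ and $P'_d$, so $X$ is stable at $P$. Therefore $\DA_d(P)\,R_d\,X(d)$.
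\end{proof}

The first theorem says that a NOM mechanism must guarantee each doctor her security level, and must not let any report guarantee an excludable set.

\begin{theorem}\label{t:char}
A stable-dominating mechanism $\phi$ is NOM if and only if, for every $d$ and $P_d$,
\begin{enumerate}[(i)]
\item $b(P_d)\in O^\phi(P_d)$;
\item $x\,R_d\,s(P_d)$ for all $x\in O^\phi(P_d)$;
\item $O^\phi(P_d)$ is secure.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i)--(iii). By individual rationality, no report ever yields an outcome better than $b(P_d)$. So (i) rules out an improvement of the best case. For any $P'_d$, the secure set $O^\phi(P'_d)$ is not contained in the excludable set of outcomes strictly better than $s(P_d)$. So its worst element is at most as good as $s(P_d)$, and (ii) rules out an improvement of the worst case.

Conversely, assume that $\phi$ is NOM. If $b(P_d)=o$, individual rationality gives (i). Otherwise $d$ obtains $b(P_d)$ when she lists only this contract and the others list nothing. Her truthful best case must then be $b(P_d)$, which is (i).

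If $s(P_d)=o$, individual rationality gives (ii). Otherwise, by Lemma~\ref{l:floor}(a), cutting her list just after $s(P_d)$ guarantees an outcome at least as good as $s(P_d)$. Truth-telling must guarantee the same, which is (ii).

Finally, suppose that some $Y$ excludes $S=O^\phi(P_d)$. Let $\widehat P_d$ list exactly the contracts in $S$. By Lemma~\ref{l:test}(b), $o\in O^\phi(\widehat P_d)$. Every element of $O^\phi(P_d)$ is better than $o$ according to $\widehat P_d$. Thus $P_d$ is an obvious manipulation at $\widehat P_d$, a contradiction. This proves (iii).
\end{proof}

\begin{corollary}\label{c:classes}
\begin{enumerate}[(a)]
\item A stable mechanism is NOM if and only if it satisfies (i) and (ii).\footnote{Condition (i) is not automatic when a pair has several contracts. For instance, hospital-proposing deferred acceptance can violate it \citep[Theorem~3]{AMP}.}
\item An improvement of $\DA$ is NOM if and only if it satisfies (iii).
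\item An improvement $\phi$ of $\DA$ is NOM if every doctor who has the same hospital in $\phi(P)$ and $\DA(P)$ also has the same contract in both.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Lemma~\ref{l:test}(a) gives (iii).

(b) Lemma~\ref{l:test}(c) with $Y=\varnothing$ gives (i), and Lemma~\ref{l:floor}(b) gives (ii).

(c) Let $Y$ exclude $S$, and take $P$ and $q$ as in Lemma~\ref{l:test}. Suppose that $\phi_d(P)=y\in S$. Then $q\ne o$ by Lemma~\ref{l:test}(b). Since $y\ne q$, the hypothesis gives $y_H\ne q_H$. Hence $\DA(P)=C(Y+q)$ contains $Y_{y_H}$. These contracts are their doctors' top outcomes, so $\phi(P)$ contains them too. As $y\in\cl(Y_{y_H})$, this contradicts individual rationality. Thus $O^\phi(P_d)\not\subseteq S$, and (b) applies.
\end{proof}

Part (c) contains Theorem~3 of \citet{AP}, which states that $\DA$ is NOM. It also answers their first question: doctors may be reassigned to other hospitals, or hired if unmatched, in any individually rational way that improves on $\DA$.

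\subsection{Efficient mechanisms}\label{ss:eff}

Suppose that adding one contract $q$ to an excludable set $S$ makes it secure. A doctor who wants only the contracts in $S$ can then avoid being unmatched by listing $q$ last. To deter this, the mechanism must sometimes leave her with $q$. The next definition describes when it can do so efficiently.

\begin{definition}\label{d:support}
A \textbf{critical pair} $(S,q)$ of doctor $d$ consists of an excludable set $S\subseteq\X_d$ and a contract $q\in\X_d$ such that $S+q$ is secure. It is \textbf{supported} if there are hospital-rational allocations $X$ and $Z$ such that
\begin{enumerate}[(S1)]
\item $q\in X\cap Z$, and every doctor with a contract in $X$ has one in $Z$;
\item $C(X\cup Z\cup S)=X$, or equivalently $Z\cup S\subseteq\cl(X)$;
\item $Z-q+y$ is not hospital-rational for any $y\in S$.
\end{enumerate}
It is \textbf{strongly supported} if $S$ is excluded by some $V$ such that $V+q$ is hospital-rational.
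\end{definition}

A strongly supported pair is supported, with $X=Z=V+q$.

\begin{remark}\label{r:easy}
If $S$ contains no acceptable contract with $q_H$, the critical pair $(S,q)$ is strongly supported. Indeed, let $Y$ exclude $S$. Then $q\notin\cl(Y)$, so $q$ is acceptable, and we can take $V=Y\setminus Y_{q_H}$.
\end{remark}

The following notation is used in the next three proofs. For each maximal excludable set $T$ of $d$, fix an allocation $Y^T$ that excludes it. By maximality, $T=\cl(Y^T)\cap\X_d$. If the list of $P_d$ is secure, let $q^T$ be the best listed contract outside $T$. Then $(T,q^T)$ is critical. Everything that $d$ prefers to $q^T$ lies in $T$, so
\begin{equation}\label{e:floor}
q^T\,R_d\,s(P_d).
\end{equation}

\begin{remark}\label{r:reduce}
To verify (iii) for a stable-dominating mechanism, it suffices to show that $O^\phi(P_d)\not\subseteq T$ for every $P_d$ with a secure list and every maximal excludable $T$. If the list is excludable, then $o\in O^\phi(P_d)$ by Lemma~\ref{l:test}(b).
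\end{remark}

In the proof of the main theorem, each supported pair yields a profile at which it is efficient to give the doctor $q$. The difficulty is that two doctors might need different allocations at the same profile. For lists of three or more contracts, we avoid this by giving all other doctors shorter lists. For shorter lists, Lemma~\ref{l:terms} shows that no special choice is needed.

\begin{theorem}\label{t:eff}
There is a stable-dominating, efficient and NOM mechanism if and only if every critical pair of every doctor is supported.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\phi$ be such a mechanism and let $(S,q)$ be a critical pair of $d$. Let $P_d$ list the contracts of $S$ followed by $q$. By Lemma~\ref{l:floor}(a), $O^\phi(P_d)\subseteq S+q$. By (iii), $q\in O^\phi(P_d)$. Take $P_{-d}$ such that $Z=\phi(P)$ contains $q$, and a stable allocation $X$ that $Z$ weakly dominates.

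The outcome $X(d)$ is listed and is not better than $q$, so it equals $q$. A doctor with a contract in $X$ prefers it to $o$, so she has a contract in $Z$. This is (S1). Every contract in $(Z\cup S)\setminus X$ is preferred by its doctor to her outcome in $X$, so stability gives (S2). Efficiency of $Z$ gives (S3).

\emph{Sufficiency.} Fix a support for each critical pair. Consider a doctor $d$, a preference $P_d$ whose list is secure and has at least three contracts, and a maximal excludable set $T$ of $d$. Let $(X,Z)$ be the support of $(T,q^T)$. Each $i\ne d$ lists $Z(i)$ and then $X(i)$, omitting $o$ and repetitions. Call the resulting profile $P$ \emph{special}, and set $\phi(P)=Z$. By (S1), $Z$ gives every $i\ne d$ her top outcome. At every other profile, let $\phi(P)$ be an efficient allocation that weakly dominates $\DA(P)$.

\underline{Claim 1:} $\phi$ is well defined.

A special profile determines $d$, as the only doctor with three or more listed contracts. It also determines $Z-q^T$, from the other doctors' top outcomes. Suppose that $T$ and $T'$ generate the same profile, with allocations $Z\ne Z'$. Then $q^T\ne q^{T'}$, say $q^T\,P_d\,q^{T'}$, and so $q^T\in T'$. But $Z'-q^{T'}+q^T=Z$ is hospital-rational, contradicting (S3) for $(T',q^{T'})$.

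\underline{Claim 2:} $\phi$ is stable-dominating and efficient, and satisfies (i) and (ii).

At a special profile, $X$ and $Z$ are individually rational. Every contract preferred by its doctor to her outcome in $X$ lies in $Z\cup T$, so $X$ is stable by (S2). Clearly $Z$ weakly dominates $X$. An allocation that Pareto-dominates $Z$ has the form $Z-q^T+y$ with $y\in T$, so $Z$ is efficient by (S3). Condition (ii) holds for $d$ by \eqref{e:floor}, and for the others because they get their top outcomes. At the remaining profiles, (ii) follows from Lemma~\ref{l:floor}(b). When all doctors but $d$ list nothing, efficiency gives her $b(P_d)$, which is (i).

\underline{Claim 3:} $\phi$ satisfies (iii).

Let $P_d$ and $T$ be as in Remark~\ref{r:reduce}, and write $q=q^T$. We show that $q\in O^\phi(P_d)$. If the list has at least three contracts, the special profile gives $q$. If $q$ heads the list, then $q=b(P_d)$ and (i) applies.

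Otherwise the list is $y,q$ with $y\in T$. We first find $V$ that excludes $\{y\}$ and such that $V+q$ is hospital-rational. If $y_H\ne q_H$, take the contracts of $Y^T$ with $y_H$. If $y_H=q_H$, take $V=Z-q$, where $(X,Z)$ supports $(T,q)$. In this case (S2) and Lemma~\ref{l:terms}(a) give $y\in\cl(\{q\})$, and then (S3) and Lemma~\ref{l:terms}(b) give $y\in\cl(V)$. At $(P_d,P^V_{-d})$ nobody lists three contracts, so this profile is not special. By Lemma~\ref{l:test}(c), $\phi$ selects $V+q$ there.

By the three claims and Theorem~\ref{t:char}, $\phi$ has the required properties.
\end{proof}

Theorem~\ref{t:eff} says when some efficient mechanism is NOM. The next result says when the designer may improve on $\DA$ in any way whatsoever.

\begin{theorem}\label{t:all}
Every improvement of $\DA$ is NOM if and only if every critical pair is strongly supported. If this condition fails, some efficient improvement of $\DA$ is obviously manipulable.
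\end{theorem}

\begin{proof}
Assume the condition and let $\phi$ be an improvement of $\DA$. Take $P_d$ and $T$ as in Remark~\ref{r:reduce}, and let $V$ strongly support $(T,q^T)$. The best outcome of $d$ outside $\cl(V)$ is $q^T$. By Lemma~\ref{l:test}(c), $\phi_d(P_d,P^V_{-d})=q^T\notin T$. So $\phi$ is NOM by Corollary~\ref{c:classes}(b).

Now suppose that a critical pair $(S,q)$ of $d$ is not strongly supported. Let $P_d$ list $S$ followed by $q$. For any $P_{-d}$, the allocation $X=\DA(P)$ gives $d$ a contract in $S+q$. If it gives her $q$, then $S\subseteq\cl(X)$ by stability, while $S\not\subseteq\cl(X-q)$ by assumption. By Lemma~\ref{l:terms}(c), $X-q+y$ is then hospital-rational for some $y\in S$. Thus, for every $P_{-d}$, some efficient allocation weakly dominates $\DA(P)$ and gives $d$ a contract in $S$. An efficient improvement of $\DA$ that selects these allocations violates (iii).
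\end{proof}

Call a market \textbf{term-neutral} if a hospital-rational set remains so whenever one of its contracts is replaced by another acceptable contract of the same doctor and hospital. Markets with \emph{responsive} hospitals, and in particular one-to-one markets, are term-neutral. Such a hospital ranks individual contracts, considers the best acceptable offer of each doctor, and keeps the best of these up to its quota.

\begin{corollary}\label{c:neutral}
In a term-neutral market, the following are equivalent.
\begin{enumerate}[(a)]
\item Some efficient stable-dominating mechanism is NOM.
\item Some efficient improvement of $\DA$ is NOM.
\item Every improvement of $\DA$ is NOM.
\item For each doctor, whether a set of her acceptable contracts is excludable depends only on the set of hospitals that it involves.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a). Assume (a). Let $S$ be an excludable set of acceptable contracts of $d$, and let $q$ be an acceptable contract of $d$ with a hospital that appears in $S$. If $(S,q)$ were critical, term-neutrality would make (S3) impossible, contradicting Theorem~\ref{t:eff}. So $S+q$ is excludable. Repeating this step, the set of all acceptable contracts of $d$ with the hospitals in $S$ is excludable, which gives (d).

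Assume (d). Adding unacceptable contracts to a set does not affect whether it is excludable. Hence, in a critical pair $(S,q)$, the set $S$ contains no acceptable contract with $q_H$. Remark~\ref{r:easy} and Theorem~\ref{t:all} give (c).
\end{proof}

For responsive hospitals, (d) has a concrete form. Take any doctor and any set of hospitals at which she has acceptable contracts. If the other doctors can fill all these hospitals with contracts ranked above her \emph{lowest} acceptable contract at each, they must also be able to fill them with contracts ranked above her \emph{highest} one.

The first example below shows that an obstruction may involve several hospitals. The second shows that the conditions of Theorems~\ref{t:eff} and~\ref{t:all} differ.

\begin{example}\label{x:global}
Hospitals $h$ and $k$ have one seat each. Doctor $d$ has contracts $q,y,y'$, doctor $e$ has $u,u'$, and doctor $f$ has $v$. All are acceptable, and the rankings are
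\[
h:\ u,\ q,\ v,\ y \qquad\qquad k:\ u',\ y'.
\]
The allocation $\{v,u'\}$ excludes $\{y,y'\}$. The set $\{q,y'\}$ is secure, because $e$ cannot hold both $u$ and $u'$. By Corollary~\ref{c:neutral}, no efficient stable-dominating mechanism is NOM. Yet each contract of $d$ is excludable on its own, so the condition of \citet{AMP}, recalled in Subsection~\ref{ss:mm}, does not apply.
\end{example}

\begin{example}\label{x:gap}
Doctor $d$ has contracts $q,y,y'$, doctor $e$ has $v$, doctor $f$ has $u,u'$, and doctor $g$ has $w,w'$. Hospital $k$ has one seat and ranks $u',y',w',\varnothing$. Hospital $h$ ranks
\[
\{q,w\},\{q,u\},\{q\},\{u,v,w\},\{u,v\},\{u,w\},\{v,w\},\{u\},\{v\},\{w,y\},\{y\},\{w\},\varnothing .
\]
So $h$ rejects $v$ when $q$ is offered, rejects $u$ when both $q$ and $w$ are offered, rejects $y$ when any of $q,u,v$ is offered, and rejects nothing else. This choice is substitutable.

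The critical pairs of $e$, $f$ and $g$ are supported by Remark~\ref{r:easy}. For $d$, the allocation $\{v,u'\}$ excludes $\{y,y'\}$, while $\{q\}$ is secure. Her critical pairs are thus $(S,q)$ with $S\subseteq\{y,y'\}$. All are supported by $X=\{q,w,u'\}$ and $Z=\{q,u,w'\}$. Hence an efficient stable-dominating NOM mechanism exists. However, an allocation that excludes $\{y,y'\}$ must contain $u'$, hence not $u$, hence $v$, and $v$ is incompatible with $q$. So $(\{y,y'\},q)$ is not strongly supported.

In fact, no efficient improvement of $\DA$ is NOM here. Such a mechanism would select some $Z'\ni q$ at a profile where $d$ lists $y,y',q$. There $\DA$ also gives her $q$, so it gives $u'$ to $f$. Efficiency and Lemma~\ref{l:terms}(b) give $y\in\cl(Z'-q)$, so $u\in Z'$ and $f$ prefers $u$ to $u'$. In the run of $\DA$, the contract $u'$ is then offered only after $u$ is rejected, which requires that $q$ be offered. But $q$ is offered only after $y'$ is rejected, which requires that $u'$ be offered. This is a contradiction.
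\end{example}

\subsection{Efficiency up to one doctor's terms}\label{ss:near}

We now ask how much efficiency can be reached in an arbitrary market. The construction again sets aside a few profiles. This time the mechanism selects at each of them a stable allocation that is best possible for all doctors but one.

\begin{theorem}\label{t:near}
Every market has a stable-dominating NOM mechanism $\phi$ with the following property. If an individually rational allocation Pareto-dominates $\phi(P)$, it differs from $\phi(P)$ only in the contract of one doctor, who keeps her hospital. Moreover, $\phi(P)$ is efficient unless exactly one doctor lists more than one contract.
\end{theorem}

\begin{proof}
Consider a doctor $d$, a preference $P_d$ with a secure list, and a maximal excludable set $T$ of $d$ such that $q^T$ does not head the list. Let
\[
X^T=C(Y^T+q^T),\qquad V=X^T-q^T,
\]
and call the profile $(P_d,P^V_{-d})$ \emph{special}. We have $q^T\in X^T$ and $T\subseteq\cl(X^T)$, so $X^T$ is stable at this profile. The profile determines $d$, as the only doctor with more than one listed contract, and it determines $V$. Among the sets $T$ that generate it, take one for which $q^T$ is worst for $d$, and let $\phi$ select $X^T$.

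At any other profile $P$, let $\phi(P)$ be an efficient allocation that weakly dominates $\DA(P)$. If exactly one doctor lists more than one contract, choose among these allocations one that is best for her.

The mechanism is stable-dominating, and it satisfies (ii) by \eqref{e:floor} and Lemma~\ref{l:floor}(b). At a special profile, an individually rational allocation that Pareto-dominates $X^T$ has the form $V+y$ with $y\in T$. Then $y\in\cl(X^T)\setminus\cl(V)$, so $y_H=q^T_H$ by Lemma~\ref{l:terms}(c). This proves the statements about efficiency.

\underline{Claim 1:} $\phi$ satisfies (i).

Let all doctors but $d$ list nothing, and write $b=b(P_d)$. If this profile is not special, efficiency gives her $b$. So suppose that it is special and that $\phi$ selects $X^T=\{q\}$ with $q\ne b$. Then $b\,P_d\,q$, so $b\in T$. As $b$ is acceptable, $Y=Y^T$ is nonempty. Also $Y\subseteq\cl(\{q\})$.

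We show that $(P_d,P^Y_{-d})$ is not special. Otherwise some $T'$ has $X^{T'}=Y+q'$, where $q'=q^{T'}$. Since $Y+q'$ is hospital-rational, $q'\ne q$ and $q'\notin\cl(Y)$. Hence $q\,P_d\,q'$, and so $q\in T'\subseteq\cl(Y+q')$. As $q\notin\cl(Y)$, Lemma~\ref{l:terms}(c) gives $q\in\cl(\{q'\})$. Then $Y\subseteq\cl(\{q'\})$, which is impossible because $Y$ is nonempty and $Y+q'$ is hospital-rational.

By Lemma~\ref{l:test}(a), $\DA$ selects $\{q\}$ at $(P_d,P^Y_{-d})$. The allocation $\{b\}$ Pareto-dominates it. Since $\phi$ favors $d$ at this profile, it gives her $b$.

\underline{Claim 2:} $\phi$ satisfies (iii).

Take $P_d$ and $T$ as in Remark~\ref{r:reduce}. If $q^T$ heads the list, it equals $b(P_d)$ and Claim~1 applies. Otherwise, let $X^{T'}=V+q'$ be the allocation selected at the special profile that $T$ generates. We show that $q'\notin T$. This is clear if $q'=q^T$. If not, then $q^T\,P_d\,q'$, so $q^T\in T'\subseteq\cl(V+q')$. Also $q^T\notin\cl(V)$, because $V+q^T$ is hospital-rational. Lemma~\ref{l:terms}(c) gives $q^T\in\cl(\{q'\})$. So $q'\in T$ would imply $q^T\in\cl(Y^T)\cap\X_d=T$, which is false.

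By Theorem~\ref{t:char}, $\phi$ is NOM.
\end{proof}

\subsection{Many-to-many matching}\label{ss:mm}

Keep the hospitals as before, but let doctors sign several contracts. We use the \emph{unitary} domain of \citet{AMP}. A doctor may report any linear order on the subsets of $\X_d$ whose choice function $C_d$ is substitutable and selects at most one contract per hospital. Her outcome is now a set of contracts. A set $X$ is individually rational if $C(X)=X$ and $C_d(X)=X_d$ for all $d$. It is stable if, in addition, no $x\notin X$ is chosen from $X+x$ by both of its agents. The other definitions are unchanged. Again $\DA(P)$ is stable and weakly dominates every stable allocation \citep{Roth,HKom}. Lemmas~\ref{l:cl} and~\ref{l:terms} concern only hospitals, so they remain valid.

Call $x\in\X_d$ \textbf{exposed} if $x\in\cl(\X\setminus\X_d)$, and \textbf{protected} otherwise. In this notation, the market admits \textbf{contractual replacement with competition} \citep{AMP} if some doctor and hospital have two contracts $v,w$ such that $v\in C(\X)$, $w$ is exposed, and $Z-v+w$ is hospital-rational for every hospital-rational $Z\ni v$.

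That (a) implies (c) in the next theorem is Theorem~4 of \citet{AMP}; we recall the short argument. The converse rests on the fact that the other doctors can now compete at all hospitals at once.

\begin{theorem}\label{t:mm}
In this many-to-many model, the following are equivalent.
\begin{enumerate}[(a)]
\item Some efficient stable-dominating mechanism is NOM.
\item Every improvement of $\DA$ is NOM.
\item The market does not admit contractual replacement with competition.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Suppose that (c) fails for contracts $v,w$ between $d$ and $h$, and let $\phi$ be efficient and stable-dominating. If $d$ reports unit demand with list $w,v$, she is matched in every stable allocation, because $v\in C(\X)$. Efficiency rules out $v$, so she always gets $w$. If she lists only $w$, she is unmatched at the unit-demand subprofile $P^Y_{-d}$ with $Y=C_h(\X\setminus\X_d)$, by Lemma~\ref{l:test}(b). So $\phi$ is not NOM, and (a) implies (c).

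Assume (c), let $\phi$ be an improvement of $\DA$, and fix $d$. Let $G$ be the set of her protected contracts.

\underline{Claim:} For each $h$ there is a hospital-rational $V_h\subseteq\X_h\setminus\X_d$ such that $\cl(V_h)$ contains all exposed contracts of $d$ with $h$, and $V_h+q$ is hospital-rational for every $q\in G_h$.

If $G_h=\varnothing$, take $V_h=C_h(\X\setminus\X_d)$. Otherwise $C_h(\X)$ contains a contract $v$ of $d$, since if it did not, all her contracts with $h$ would be exposed. This $v$ is protected. By Lemma~\ref{l:terms}(a) applied to $C(\X)$, all her other contracts with $h$ lie in $\cl(\{v\})$.

Let $E$ be the set of her exposed contracts with $h$. If $C(E)=\varnothing$, take $V_h=\varnothing$. Otherwise $C(E)=\{w\}$ for some $w$, and $E\subseteq\cl(\{w\})$. By (c), there is a hospital-rational $Z\subseteq\X_h$ containing $v$ such that $Z-v+w$ is not hospital-rational. Take $V_h=Z-v$. Lemma~\ref{l:terms}(b) gives $w\in\cl(V_h)$, and hence $E\subseteq\cl(V_h)$. In both cases $V_h+v$ is hospital-rational and no protected contract lies in $\cl(V_h)$. By Lemma~\ref{l:terms}(b), $V_h+q$ is hospital-rational for all $q\in G_h$. This proves the Claim.

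Let $V=\bigcup_hV_h$. Let each $i\ne d$ rank the subsets of $V_i$ by size, above all other sets, so that $C_i(Y)=Y\cap V_i$. Let $d$ report any $P'_d$, and let $A$ be her choice from $G$ under $P'_d$. By the Claim, $V\cup A$ is individually rational. It is also stable: the other doctors want no further contracts, $d$ chooses no further protected contract by consistency, and her exposed contracts lie in $\cl(V)$. Since $\phi$ weakly dominates every stable allocation, it gives each $i\ne d$ her top set $V_i$. By individual rationality, it then gives $d$ a subset of $G$.

Now let $P_d$ be her true preference. We have shown that every report can lead to a subset of $G$, which is at most as good as $C_d(G)$. On the other hand, $\DA$ never rejects a protected contract of $d$, because she offers each hospital at most one contract at each step. So truth-telling always gives her a set at least as good as $C_d(G)$, and no misreport improves her worst case.

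Finally, let $B$ be her choice from her acceptable contracts. No report ever yields a better set than $B$. When she is truthful and the others accept nothing, $B$ is stable, so $\phi$ gives her $B$. No misreport improves her best case, and (b) follows.
\end{proof}

\section{Final Remarks}\label{s:final}

Table~\ref{tab} collects the conditions. Each entry is necessary and sufficient for the statement above it.

\begin{table}[h]
\centering\small
\begin{tabular}{p{3.2cm}p{4.9cm}p{4.9cm}}
\toprule
Model & Some efficient stable-dominating mechanism is NOM & Every improvement of $\DA$ is NOM\\
\midrule
Many-to-one & All critical pairs are supported & All critical pairs are strongly supported\\[3pt]
Many-to-one, term-neutral & Excludability depends only on the hospitals involved & Same condition\\[3pt]
Many-to-many, unitary & No contractual replacement with competition & Same condition\\
\bottomrule
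\end{tabular}
\caption{\emph{When efficiency and NOM are compatible.}}\label{tab}
\end{table}

The mechanisms in Theorems~\ref{t:eff} and~\ref{t:near} treat certain profiles separately, and they serve to prove existence. Corollary~\ref{c:classes}(c) gives a simple design rule that works in every market.

Two questions remain open. First, one may require an efficient NOM mechanism to improve on $\DA$ itself, rather than on some stable allocation. Corollary~\ref{c:neutral} and Theorem~\ref{t:mm} settle when this is possible in their settings. In a general many-to-one market, the condition of Theorem~\ref{t:all} is sufficient, and that of Theorem~\ref{t:eff} is necessary but, by Example~\ref{x:gap}, not sufficient. We do not have an exact condition. Second, Theorem~\ref{t:mm} assumes that every agent chooses at most one contract per partner, and we do not know the exact condition without this assumption.

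\end{document}
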